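\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\err}{\mathrm{err}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\restate}[2]{\medskip\noindent{\bf Theorem #1.}~\emph{#2}}

\begin{document}

\title{Stock-Based Price Updates Converge in All Gross Substitutes Markets with Arbitrarily Small Warehouses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the Ongoing Fisher Market, where goods are traded out of equilibrium and finite warehouses absorb the imbalances. Local asynchronous price updates were known to converge in a subset of the Weak Gross Substitutes (WGS) markets, provided the sellers know a bound on the elasticity of demand and have large enough warehouses.

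The main result is that one rule, using no information about the market, converges in every WGS market with continuous demand and desirable goods, from any initial prices, with warehouses of any positive size. Each seller charges a moving average of its own past prices, times the square root of the ratio of its free space to its stock. The process is efficient in several senses:
\begin{itemize}
\item With normal goods or linear utilities, it converges exponentially fast, at a rate independent of the elasticity.
\item As $\epsilon\to0$, accuracy $\epsilon$ takes $O(E\log\frac1\epsilon)$ updates per seller if the elasticity is $E$, although the sellers do not know $E$. With linear utilities it takes $O(\frac1\epsilon)$ updates, which is optimal.
\item If $E$ is known, then daily updates, finitely many extra ones, and warehouses holding $O(E)$ days of supply give convergence in $O(E\log\frac1\epsilon)$ days, with no bound on demand. No local rule with daily updates is faster.
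\end{itemize}
\end{abstract}

\section{Introduction}

This paper asks how little a seller needs, in information and in storage, for local price adjustment to bring a market to equilibrium.

Walras~\cite{Walras} proposed that prices move in the direction of excess demand. Arrow, Block and Hurwicz~\cite{ABH} proved that this process, tatonnement, converges whenever goods are gross substitutes. In their model prices move continuously and nothing is traded until the process ends. Cole and Fleischer~\cite{CF}, and then Cole, Fleischer and Rastogi~\cite{CFR}, removed both idealizations by means of the \emph{Ongoing Market}, but for a narrower class of markets. The elasticity must be bounded, each seller must tune its step size to that bound, and the warehouses must be large in terms of the bound and of the initial imbalance.

We show that, with a different update rule, none of these three restrictions is needed.

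\subsection{The Market Problems}

{\bf The One-Time Fisher Market}~ There are $n$ goods, each with one seller, and buyers whose money totals $M$. We choose units so that the supply of each good is $1$. At prices $p>0$ the aggregate demand is $x(p)\ge0$, with $p\cdot x(p)\le M$. Prices $p^*>0$ are an \emph{equilibrium} if every $x_i(p^*)=1$. Demand is single-valued, except that buyers with linear utilities may break ties arbitrarily; for them, equilibrium means that some tie-breaking clears the market.

We assume throughout that an equilibrium $p^*$ exists and that goods are \emph{desirable}: if prices converge to a vector with a zero entry, then $\sum_ix_i\to\infty$. This is the usual boundary condition. Something of the kind is necessary, as a good that sells at no price will fill its warehouse. It holds automatically in WGS markets with positive demands, and in the markets of Theorem~\ref{thm:main}(c) below.

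\smallskip\noindent
{\bf Standard notation}~ The excess demand for good $i$ is $z_i=x_i-1$ and the spending on it is $b_i=p_ix_i$. So $b(p^*)=p^*$ and $\sum_ip_i^*\le M$. Let $m=\min_ip_i^*$. For a set $A$ of goods, $b_A=\sum_{i\in A}b_i$, and likewise for other vectors. All norms are $\ell_1$ norms.

\begin{definition}
A market satisfies \emph{WGS} if raising one price never lowers the demand for another good and never raises the total spending. It has \emph{elasticity} $E\ge1$ if each $p_i^Ex_i(p)$ is nondecreasing in $p_i$. Its goods are \emph{normal} if $x(\lambda p)\le x(p)$ for all $\lambda\ge1$.
\end{definition}
The condition on total spending is automatic when buyers exhaust their budgets.

\smallskip\noindent
{\bf The Ongoing Fisher Market}~ The market repeats daily, and supply and demand are now rates. Seller $i$ holds stock $s_i$ in a warehouse, and the stock changes by $-z_i$ per day. As in~\cite{CFR}, every warehouse holds the same number $h>0$ of days of supply, and its ideal state is half full. We call $h$ days a \emph{period}, and \emph{the time $t$ is always measured in periods}. The fraction $\theta_i=s_i/h$ then obeys $\dot\theta_i=-z_i$. The \emph{initial state} consists of any positive prices and any $\theta_i\in(0,1)$. For $0<\epsilon<\frac12$, the market is in \emph{$\epsilon$-equilibrium} if $|p_i/p_i^*-1|\le\epsilon$ and $|\theta_i-\frac12|\le\epsilon$ for all $i$.

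\smallskip\noindent
{\bf Market Properties}~ A rule is \emph{local} if each seller acts only on the history of its own price and stock. Prices change at discrete times, and the sellers do not coordinate these times.

\subsection{Previous Work}

The main theorem of~\cite{CFR} concerns WGS markets with elasticity $E$ in which demands never exceed $d$ times the supply. It shows that, with daily updates, a measure of misspending shrinks by a factor $1-\Omega(1/(Ed))$ per day. If sellers also update whenever a day's supply has been sold, then a bound on the elasticity of wealth can replace the bound $d$. In both versions the required capacity grows with the initial imbalance. More frequent updates near the warehouse limits had been used in~\cite{CF}.

Cheung, Cole and Rastogi~\cite{CCR} allowed limited complementarities, with step size $O(1/E)$ and with capacity $\Omega(E)$ that grows with the initial demands. Cheung and Cole handled complementary CES markets with warehouses~\cite{CC14}, and all CES markets of finite elasticity without warehouses~\cite{CC18}. Synchronous tatonnement in one-time homothetic markets is analyzed in~\cite{CCD,GZG}.

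To our knowledge, no earlier result for the Ongoing Market allows unbounded elasticity, and in particular none allows linear utilities. In one-time linear markets, tatonnement with a fixed step reaches only a neighborhood of $p^*$~\cite{CT,NGK}; the bound in~\cite{NGK} for distance $\epsilon$ is $O(\epsilon^{-2}\log\frac1\epsilon)$ steps. Chen, Jiang and So~\cite{CJS} need $\tilde O(1/\epsilon)$ steps for this distance, and can recover $p^*$ exactly, but they use quantities computed from the buyers' valuations.

Several of our ingredients have precedents. Constant function market makers set prices as a function of inventory~\cite{AC}. Acting when an error crosses a threshold is event-triggered control~\cite{Tab}. Potentials that decay between updates and never rise at an update come from~\cite{CFR,CCR}. Lemma~\ref{lem:subst} is a form of the classical link between monotonicity and $\ell_1$ contraction~\cite{CrT}. Lemma~\ref{lem:level} quantifies the key inequality of~\cite{ABH}; a related bound for linear markets is in~\cite{NGK}. Our lower bound for daily rules uses a chain, like the one for value iteration in~\cite{GG}.

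\subsection{Our Contribution}

Our main result, Theorem~\ref{thm:main}, extends convergence in the Ongoing Market to all WGS markets and all warehouse sizes, using a rule with no market-dependent parameter. This rule lets the stock trigger updates, so its cost should also be measured by the number of updates, which Theorem~\ref{thm:count} bounds. Theorem~\ref{thm:daily} returns to the setting of~\cite{CFR}, with known elasticity and daily updates. There it removes the demand bound, the wealth elasticity, and the dependence of the capacity on the initial state. Theorem~\ref{thm:lower} gives matching lower bounds.

Some limitations remain. The update counts for sellers who do not know $E$ are asymptotic in $\epsilon$. If the goods are not normal and the elasticity is unbounded, our rate depends on the modulus of continuity of demand. We do not treat indivisible goods, and we have not optimized constants.

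\section{Results}

\subsection{The Price Update Rule}

Fix $0<\kappa\le\frac1{200}$. Seller $i$ maintains a \emph{reference price} $r_i$, which is a moving average of its posted price, and a \emph{target price} $q_i$:
\begin{equation}\label{eq:rule}
\dot r_i=\kappa(p_i-r_i),\qquad g_i=\sqrt{\frac{1-\theta_i}{\theta_i}},\qquad q_i=r_ig_i .
\end{equation}
An \emph{update} sets $p_i\leftarrow q_i$. The initial $r_i$ is chosen so that $q_i(0)=p_i(0)$, and time $0$ counts as an update. Between updates $r_i-p_i$ simply decays exponentially. The rule is a form of tatonnement, since
\begin{equation}\label{eq:tat}
\frac{\dot q_i}{q_i}=\frac{z_i}{2\theta_i(1-\theta_i)}+\kappa\Big(\frac{p_i}{r_i}-1\Big).
\end{equation}

The \emph{age} $a_i$ of a price is the time since its last update, and its \emph{lag} is $\ell_i=|q_i-p_i|/p_i$. A \emph{tolerance} is a continuous function $\delta(t,a)$ with values in $(0,\frac12]$. An update is \emph{forced} when $\ell_i$ reaches $\delta(t,a_i)$. Sellers may make any further updates they like, for example daily ones, provided there are finitely many of these in each bounded time interval.

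\begin{definition}
The \emph{universal rule} has $\kappa=\frac1{200}$ and tolerance
\begin{equation}\label{eq:tol}
\delta(t,a)=\kappa\,e^{-\kappa t(1+a)/10}.
\end{equation}
\end{definition}
Thus older prices are held to a tighter standard. This is what lets the update frequency adapt to an unknown elasticity.

We measure the initial imbalance by $D_0=\|p(0)-p^*\|+\|r(0)-p^*\|$. Constants in $O(\cdot)$ are absolute unless we say otherwise.

\subsection{Bounds on Warehouse Sizes}

\begin{theorem}\label{thm:safe}
In every market, for every $h>0$, initial state and tolerance, no warehouse ever becomes empty or full, and each bounded time interval contains finitely many updates.
\end{theorem}

\subsection{Convergence in WGS Markets}

\begin{theorem}\label{thm:main}
Under the universal rule, for every $h>0$ and every initial state, the following hold.

\noindent{\rm(a)} If the market satisfies WGS and demand is continuous at $p^*$, then $p\to p^*$ and every $\theta_i\to\frac12$.

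\noindent{\rm(b)} If it satisfies WGS and has elasticity $E$, it is in $\epsilon$-equilibrium at all times after $O\big(h\log\frac{EM+D_0}{\epsilon m}\big)$ days.

\noindent{\rm(c)} If it satisfies WGS and has normal goods, or if all utilities are linear, it is in $\epsilon$-equilibrium at all times after $O\big(h\log\frac{M+D_0}{\epsilon m}\big)$ days.
\end{theorem}

\subsection{Daily Updates with Known Elasticity}

For a market with elasticity $E$, let $\Delta=1/(80000E)$.

\begin{theorem}\label{thm:daily}
Suppose that the market satisfies WGS and has elasticity $E$. Let $\kappa=\frac1{200}$, let $h\ge1/\Delta$, let the tolerance be the constant $\Delta$, and let each price be updated at least once a day. Then the market is in $\epsilon$-equilibrium at all times after $O\big(h\log(2+\frac{D_0}{\epsilon m})\big)$ days. No update is forced after $O\big(h\log(2+\frac{ED_0}{m})\big)$ days, and none at all if $D_0\le\Delta m/240$.
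\end{theorem}

So a capacity of $\Theta(E)$ days suffices for all initial states. The forced updates play the role of the fast updates in~\cite{CFR}. They cannot be dropped, because a low enough initial price empties any warehouse within the first day.

\subsection{The Number of Updates}

\begin{theorem}\label{thm:count}
Under the universal rule, the following hold.

\noindent{\rm(a)} If the market satisfies WGS and has elasticity $E$, then from some time on each seller is forced to make only $O(E)$ updates per period. Hence each seller reaches $\epsilon$-equilibrium with $N_0+O(E\log\frac1\epsilon)$ forced updates.

\noindent{\rm(b)} In the markets of Theorem~\ref{thm:main}{\rm(c)}, $\epsilon$-equilibrium holds from some time $T$ on, and at most $N_0/\epsilon$ updates are forced up to time $T+1$.

\noindent Here $N_0$ depends on the market and the initial state, but not on $\epsilon$.
\end{theorem}

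\subsection{Lower Bounds}

\begin{theorem}\label{thm:lower}
{\rm(a)} Let $E\ge2$ and $0<\mu\le1/E$, and suppose that $n=\lfloor\frac{E-1}6\ln\frac\mu{4\epsilon}\rfloor\ge1$. For every deterministic local rule that changes prices only at the end of each day, some WGS market with elasticity $E$, $m\ge1$ and $D_0\le2\mu$ is not in $\epsilon$-equilibrium on day $n$.

\noindent{\rm(b)} There is a linear market in which every rule needs at least $\frac1{2\epsilon}-1$ updates to stay in $\epsilon$-equilibrium for one period.
\end{theorem}

For $\mu\le\Delta/480$, the rule of Theorem~\ref{thm:daily} makes only daily updates on the markets in (a). With $h=1/\Delta$ it takes $O(E\log\frac\mu\epsilon)$ days, so it is optimal up to a constant factor. Part (b) matches Theorem~\ref{thm:count}(b).

\subsection{Extensions}

The rule also handles complements.

\begin{theorem}\label{thm:ext}
Let $h>0$ and the initial state be arbitrary.

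\noindent{\rm(a)} Suppose that the buyers have CES utilities with parameters $\rho_j\in(-\infty,1]$. Let $\xi=\min\{1,\min_j\frac1{1-\rho_j}\}$. With $\kappa=\xi/200$ in \eqref{eq:rule} and \eqref{eq:tol}, the market is in $\epsilon$-equilibrium at all times after $O\big(\frac h\xi\log\frac{M+D_0}{\epsilon m}\big)$ days.

\noindent{\rm(b)} Suppose that demand is continuous and $(p^*-p)\cdot z(p)>0$ for all $p\ne p^*$. Use the tolerance of the universal rule, and $\kappa=1/(200+t)$ in \eqref{eq:rule}. Then $p\to p^*$ and every $\theta_i\to\frac12$. The inequality holds whenever the utilities are homogeneous of degree one and the equilibrium prices are unique.
\end{theorem}

\section{The Analysis}

The proofs follow the order of the previous section, and we recall each theorem in brief before proving it.

The main idea is to measure each warehouse by the revenue that selling its surplus would raise at the target prices. This quantity changes at a rate close to $q_iz_i$, however steep the markup $g_i$ has become, and WGS controls signed sums of such terms.

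The functions $\theta_i,r_i,q_i$ are locally absolutely continuous and do not jump at updates. Statements about derivatives hold for almost every $t$. We set $\sgn0=1$, so that $|f|'=(\sgn f)f'$ almost everywhere.

\subsection{Bounds on Warehouse Sizes}

\restate{\ref{thm:safe}}{No warehouse becomes empty or full, and updates do not accumulate.}

\begin{proof}
Suppose that the claim first fails at a finite time $T$. On $[0,T)$ we have $\frac23q_i\le p_i\le2q_i$. As $\dot\theta_i\le1$, each $\theta_i$ has a limit $\bar\theta_i$ at $T$. Also $e^tr_i$ is nondecreasing, so $r_i$ is bounded away from zero.

If $\bar\theta_i=0$, then $p_i\to\infty$ and $x_i\le M/p_i\to0$. So $\theta_i$ increases near $T$, a contradiction. Hence each $g_i$ is bounded. Since $\dot r_i\le2g_ir_i$, each $r_i$ is bounded too, and so it has a finite positive limit. Therefore $q_i$ has a finite limit, which is zero exactly on $A=\{i:\bar\theta_i=1\}$.

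Suppose that $A\ne\emptyset$. Every sequence of times tending to $T$ has a subsequence along which $p$ tends to a vector vanishing exactly on $A$. Demands outside $A$ are bounded, so desirability gives $x_A\to\infty$ as $t\to T$. Then $\theta_A$ decreases near $T$, and cannot tend to $|A|$.

Thus every $\bar\theta_i\in(0,1)$, and every $q_i$ has a positive limit. A forced update before $T$ requires $q_i$ to have changed, since the previous update, by a factor bounded away from $1$. So there are finitely many of them, and the process continues past $T$.
\end{proof}

\subsection{Convergence in WGS Markets}

{\bf Notation}. Let $D=\|p-p^*\|$, $R=\|r-p^*\|$ and $S=\sum_ip_i|z_i|$, and let
\[
\err=\max_i\max\{|q_i/p_i^*-1|,\ |r_i/p_i^*-1|\}.
\]
By convexity, $\dot R\le\kappa(D-R)$. If $\err<1$, then since $\theta_i=r_i^2/(r_i^2+q_i^2)$,
\begin{equation}\label{eq:stock}
|\theta_i-\tfrac12|\le\frac{|r_i-q_i|}{r_i+q_i}\le\err .
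\end{equation}

Let $\gamma(v)=2v^2/(1+v^2)^2$. Then $\gamma\le\frac12$, $v\gamma(v)\le1$, and $\gamma\ge\frac1{10}$ on $[\frac14,4]$. Also $\int_0^\infty\gamma(v)\,dv=\frac\pi2$ and $\int_0^\infty\gamma(v)\frac{dv}v=1$. As $\gamma(g_i)=2\theta_i(1-\theta_i)$, we have $\gamma(g_i)\dot g_i=g_iz_i$. For a constant $u>0$, define
\[
Q_i^u=\int_u^{q_i}\gamma(v/r_i)\,dv,\qquad Q_i=Q_i^{p_i^*},\qquad \Phi=\sum_i|Q_i|+4R .
\]

\begin{lemma}\label{lem:Q}
{\rm(a)} $|\dot Q_i^u-q_iz_i|\le3\kappa|p_i-r_i|$. These errors sum to at most $3\kappa(D+R)$.

\noindent{\rm(b)} $Q_i$ has the sign of $q_i-p_i^*$, and $|Q_i|\le\min\{\frac12|q_i-p_i^*|,\frac\pi2r_i\}$. If $r_i\in[\frac12p_i^*,2p_i^*]$, then $|Q_i|\ge\frac1{10}\min\{|q_i-p_i^*|,\frac12p_i^*\}$.

\noindent{\rm(c)} $\Phi(0)\le4D_0$. If $\Phi<m/20$, then $\err\le10\Phi/m$. If all lags are at most $\delta\le1$, then $\Phi\le D+4R+\delta M$.
\end{lemma}
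\begin{proof}
We have $Q_i^u=r_i\int_{u/r_i}^{g_i}\gamma$. Differentiating,
\[
\dot Q_i^u=q_iz_i+\dot r_i\Big(\int_{u/r_i}^{g_i}\gamma+\frac u{r_i}\gamma(u/r_i)\Big),
\]
and the bracket is at most $\frac\pi2+1<3$ in absolute value. Part (b) follows from the bounds on $\gamma$. Part (c) follows from (b), using $\|q-p^*\|\le D+\delta(M+D)$ for the last claim.
\end{proof}

\begin{lemma}\label{lem:subst}
Under WGS, if $p_i\ge p_i'$ for $i\in A$ and $p_i\le p_i'$ for $i\notin A$, then $b_A(p)\le b_A(p')$. Consequently, if signs $\sigma_i=\pm1$ satisfy $\sigma_i(p_i-p'_i)\ge0$ for all $i$, then $\sum_i\sigma_i(b_i(p)-b_i(p'))\le0$.
\end{lemma}
\begin{proof}
Let $p''=\max(p,p')$. Then $b_i(p)\le b_i(p'')$ for $i\in A$, and $b_i(p')\le b_i(p'')$ for $i\notin A$. The total spending at $p''$ is at most that at $p'$, so $b_A(p'')\le b_A(p')$. For the second claim, apply the first to $A=\{i:\sigma_i=1\}$, and then to its complement with $p$ and $p'$ exchanged.
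\end{proof}

In particular, if the prices in $A$ tend to zero and the others have positive limits, then $b_A(p)\ge b_A(p')$ eventually, for a fixed $p'$. So WGS and positive demands imply desirability.

\begin{lemma}\label{lem:lip}
Under WGS with elasticity $E$, if $p\ge(1-\frac1{2E})p^*$, then $\|b(p)-p^*\|\le4E\|p-p^*\|$.
\end{lemma}
\begin{proof}
Let $p^-=\min(p,p^*)$. We pass from $p^*$ to $p^-$ and then to $p$.

Write $p_i^-=(1-v_i)p_i^*$. By WGS and the elasticity bound, $b_i(p^-)\le(1-v_i)^{-E}p_i^*\le(1+2Ev_i)p_i^*$. So in the first step the increases in spending total at most $2E\|p^--p^*\|$. The decreases total no more, since total spending does not fall.

In the second step, only goods with $p_i>p_i^*$ can lose spending. For these, $b_i(p^-)\le p_i^*$ and $b_i(p)\ge(p_i/p_i^*)^{-E}b_i(p^-)$, so the loss is at most $E(p_i-p_i^*)$. The gains total no more than the losses. Adding the two steps gives the claim.
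\end{proof}

Given signs $\sigma_i$, call good $i$ \emph{mismatched} if $\sigma_i(p_i-p_i^*)<0$. If $\sigma_i=\sgn Q_i$ and $i$ is mismatched, then $p_i^*$ lies between $p_i$ and $q_i$, and therefore
\begin{equation}\label{eq:mis}
|p_i-p_i^*|\le\ell_ip_i\le2\ell_ip_i^* .
\end{equation}

\begin{lemma}\label{lem:drift}
Assume WGS, and that all lags are at most $\delta$. Given any signs $\sigma_i$, let $p'$ equal $p$ on the mismatched goods and $p^*$ elsewhere. Then
\[
\sum_i\sigma_i\dot Q_i+4\dot R\le-(1-7\kappa)D-\kappa R+\delta S+\|b(p')-p^*\|+2\|p'-p^*\| .
\]
\end{lemma}
\begin{proof}
Write $p_iz_i=(b_i(p)-b_i(p'))+(b_i(p')-p_i^*)-(p_i-p_i^*)$. By Lemma~\ref{lem:subst},
\[
\sum_i\sigma_ip_iz_i\le\|b(p')-p^*\|-D+2\|p'-p^*\| .
\]
Replacing $p_iz_i$ by $q_iz_i$ adds at most $\delta S$. Now use Lemma~\ref{lem:Q}(a) and $\dot R\le\kappa(D-R)$.
\end{proof}

Let $\omega(\delta)$ be the supremum of $\|b(p)-p^*\|$ over all $p$ with $|p_i-p_i^*|\le2\delta p_i^*$ for every $i$.

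\begin{lemma}\label{lem:Phi}
Under WGS, if all lags are at most $\delta\le\kappa$, then $\dot\Phi\le-\frac\kappa4\Phi+\omega(\delta)+7\delta M$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:drift} with $\sigma_i=\sgn Q_i$. By \eqref{eq:mis}, its last two terms total at most $\omega(\delta)+4\delta M$. As $S\le M+\sum_ip_i\le2M+D$, we get $\dot\Phi\le-\frac12D-\kappa R+\omega(\delta)+6\delta M$. Now use Lemma~\ref{lem:Q}(c).
\end{proof}

For part (c) of the theorem we need a potential that makes no use of continuity. Let
\[
y_i=\frac{p_i}{p_i^*},\qquad k(y)=y-1-\ln y,\qquad H_i(u)=\frac{(u-p_i^*)^2}{u+p_i^*},\qquad H(p)=\sum_iH_i(p_i).
\]
Each $H_i$ is convex, with $|H_i'|\le3$ and $u-3p_i^*\le H_i(u)\le|u-p_i^*|$. Since $k(y)\ge(y-1)^2/(2\max\{1,y\})$, we have $p_i^*k(y_i)\ge\frac12H_i(p_i)$.

\begin{lemma}\label{lem:level}
Suppose that the market satisfies WGS and has normal goods, or that it is linear. Then
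\begin{equation}\label{eq:level}
\begin{aligned}
b_A&\le\lambda p_A^*&&\text{for }\lambda\ge1\text{ and }A=\{i:y_i>\lambda\},\\
b_A&\ge\lambda p_A^*&&\text{for }0<\lambda\le1\text{ and }A=\{i:y_i<\lambda\}.
\end{aligned}
\end{equation}
Consequently, $(p^*-p)\cdot z\ge\sum_ip_i^*k(y_i)\ge\frac12H(p)$.
\end{lemma}
\begin{proof}
In the first case, compare $p$ with $\lambda p^*$ by Lemma~\ref{lem:subst}, and use normality. In a linear market, if a buyer purchases good $i$ at $p$ and good $j$ at equilibrium, then $y_i\le y_j$. So a buyer who spends on $A=\{y_i>\lambda\}$ at $p$ spends only on $A$ at equilibrium, and $b_A\le p_A^*$. Symmetrically, $b_A\ge p^*_A$ for $A=\{y_i<\lambda\}$.

By \eqref{eq:level}, $-\sum_{y_i>\lambda}p_iz_i\ge\sum_ip_i^*(y_i-\lambda)^+$ for $\lambda\ge1$, and $\sum_{y_i<\lambda}p_iz_i\ge\sum_ip_i^*(\lambda-y_i)^+$ for $\lambda\le1$. Integrate both against $d\lambda/\lambda^2$ and add, using $p_i\int_1^{y_i}\lambda^{-2}d\lambda=p_i-p_i^*$ and $\int_1^y(y-\lambda)\lambda^{-2}d\lambda=k(y)$.
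\end{proof}

As $k(y)\to\infty$ when $y\to0$, desirability is automatic in these markets. Now define
\[
V_i=\int_{p_i^*}^{q_i}\Big(1-\frac{p_i^*}v\Big)\gamma(v/r_i)\,dv\ \ge0,\qquad \Xi=\sum_iV_i+20H(r).
\]

\begin{lemma}\label{lem:Xi}
In any market, $\Xi(0)\le20D_0$, and if $\Xi<m/120$ then $\err^2\le30\,\Xi/m$. If all lags are at most $\delta\le\kappa$, then
\[
\dot\Xi\le-\tfrac\kappa5\Xi-(p^*-p)\cdot z+72\kappa H(p)+5\delta M .
\]
\end{lemma}
\begin{proof}
If $q_i\ge\frac12p_i^*$, then $V_i\le(q_i-p_i^*)^2/(2q_i)\le\frac32H_i(q_i)$. Otherwise $V_i\le p_i^*\int_0^\infty\gamma(v)\frac{dv}v=p_i^*\le6H_i(q_i)$. So always $V_i\le6H_i(q_i)$, which bounds $\Xi(0)$.

Let $\epsilon<\frac12$. If $|r_i/p_i^*-1|>\epsilon$, then $20H_i(r_i)>\epsilon^2p_i^*/30$. If not, and $|q_i/p_i^*-1|>\epsilon$, then $\gamma\ge\frac1{10}$ on $[\frac14,4]$ gives $V_i>\epsilon^2p_i^*/30$. This bounds $\err$.

Since $V_i=\int_{p_i^*/r_i}^{g_i}(r_i-p_i^*/v)\gamma(v)\,dv$, we have
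\[
\dot V_i=(q_i-p_i^*)z_i+\kappa(p_i-r_i)Q_i/r_i .
\]
Let $d$ be the largest distance of $p_i,q_i,r_i$ from $p_i^*$, and let $\Sigma=H_i(p_i)+H_i(q_i)+H_i(r_i)\ge d^2/(d+2p_i^*)$. By Lemma~\ref{lem:Q}(b), $|(p_i-r_i)Q_i/r_i|$ is at most $2d^2/p_i^*\le5\Sigma$ if $d\le\frac12p_i^*$, and at most $\pi d\le16\Sigma$ otherwise.

Next, $\sum_ip_i\le H(p)+3M$. Hence $S\le H(p)+4M$ and $H(q)\le2H(p)+9\delta M$. By convexity, $\frac d{dt}H(r)\le\kappa(H(p)-H(r))$. Altogether,
\[
\dot\Xi\le-(p^*-p)\cdot z+\delta\big(H(p)+4M\big)+16\kappa\big(3H(p)+H(r)+9\delta M\big)+20\kappa\big(H(p)-H(r)\big).
\]
Adding $\frac\kappa5$ times the inequality $\Xi\le12H(p)+20H(r)+54\delta M$ gives the claim.
\end{proof}

\restate{\ref{thm:main}}{The universal rule converges in every WGS market that is continuous at $p^*$. It takes $O(\log\frac{EM+D_0}{\epsilon m})$ periods with elasticity $E$, and $O(\log\frac{M+D_0}{\epsilon m})$ periods with normal goods or linear utilities.}

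\begin{proof}
All lags are at most $\delta=\kappa e^{-\kappa t/10}$. So by \eqref{eq:stock} it suffices to bound $\err$.

(a) Here $\omega(\delta)\to0$, so $\Phi\to0$ by Lemma~\ref{lem:Phi}. Apply Lemma~\ref{lem:Q}(c).

(b) We have $\omega(\delta)\le8E\delta M$. This follows from Lemma~\ref{lem:lip} if $\delta\le\frac1{4E}$, and from $\omega\le2M$ otherwise. Lemma~\ref{lem:Phi} now gives $\Phi\le(4D_0+100EM)e^{-\kappa t/10}$.

(c) As $72\kappa\le\frac12$, Lemmas~\ref{lem:level} and~\ref{lem:Xi} give $\dot\Xi\le-\frac\kappa5\Xi+5\delta M$. Hence
\begin{equation}\label{eq:Xi}
\Xi\le(20D_0+50M)e^{-\kappa t/10},
\end{equation}
and Lemma~\ref{lem:Xi} bounds $\err$.
\end{proof}

\subsection{Daily Updates with Known Elasticity}

In this section the market satisfies WGS and has elasticity $E$, and $\kappa=\frac1{200}$, so that $E\Delta=\kappa/400$. We must eliminate the error terms of Lemma~\ref{lem:Phi} without shrinking the lags.

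We start with the term $\delta S$. A very cheap good can make $S$ much larger than $ED$, but only briefly, because its price then rises quickly. To record this, let $u_i=(1-\frac1{4E})p_i^*$ and $Y=\sum_i\max\{0,-Q_i^{u_i}\}$. Clearly $0\le Y\le\sum_i|Q_i|$.

\begin{lemma}\label{lem:Y}
If all lags are at most $\Delta$, then $S+4\dot Y\le38E(D+R)$.
\end{lemma}
\begin{proof}
Let $L=\{i:q_i<u_i\}$. Then $p_i\le(1-\frac1{8E})p_i^*$ for $i\in L$, and $p_i\ge(1-\frac1{2E})p_i^*$ for $i\notin L$. Raise the prices in $L$ to their equilibrium values. The losses in spending total at most $b_L$, and the gains total no more. Lemma~\ref{lem:lip} applies to the resulting prices, so
\[
S\le\|b(p)-p^*\|+D\le2b_L+(4E+1)D .
\]
By Lemma~\ref{lem:Q}(a), and since $q_L\le p_L^*\le8ED$,
\[
\dot Y\le-\sum_{i\in L}q_i(x_i-1)+3\kappa(D+R)\le-\tfrac12b_L+8ED+3\kappa(D+R).
\]
Combining the two bounds gives the claim.
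\end{proof}

We pay for mismatches from a reserve $B_i$, set aside at each update. Call a price \emph{young} if $a_i<\Delta$, and \emph{old} otherwise. Call it \emph{close} if $|p_i-p_i^*|\le2\Delta p_i^*$ and, at the time it was set, $r_i\in[\frac12p_i^*,2p_i^*]$. Define
\[
B_i=\begin{cases}3E(p_i-p_i^*)(\Delta-a_i)^+&\text{if $p_i$ is close,}\\0&\text{otherwise,}\end{cases}
\qquad N_i=\int_{t-a_i}^t|\dot Q_i|,\qquad Z=\sum_i(\Delta-a_i)^+N_i,
\]
and let $N$ be the sum of the $N_i$ over the young prices. The potential is
\[
\Psi=\sum_i\big(|Q_i-B_i|+|B_i|\big)+4R+Z+12\Delta Y\ \ge\ \Phi .
\]

\begin{lemma}\label{lem:Psi}
$\Psi(0)\le8D_0$, and $\Psi$ never increases at an update. Whenever all lags are at most $\Delta$ and all old prices have lag at most $\eta$,
\[
\dot\Psi\le-\tfrac\kappa8\Psi+13E\eta M .
\]
\end{lemma}
\begin{proof}
Just after an update, $q_i=p_i$. By Lemma~\ref{lem:Q}(b) and $3E\Delta\le\frac1{10}$, $B_i$ then lies between $0$ and $Q_i$. So $|Q_i-B_i|+|B_i|$ equals its minimum possible value $|Q_i|$. The $i$th term of $Z$ drops to zero, and nothing else changes. This also shows that $\Psi(0)\le2\Phi(0)\le8D_0$.

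Between updates, let $\sigma_i=\sgn(Q_i-B_i)$. The derivative of $|Q_i-B_i|+|B_i|$ is $\sigma_i\dot Q_i-6E|p_i-p_i^*|$ if good $i$ is young, close and mismatched. In all other cases it is $\sigma_i\dot Q_i$.

Every mismatched good has $|p_i-p_i^*|\le2\Delta p_i^*$, either because it is close or by \eqref{eq:mis}. So Lemma~\ref{lem:lip} applies to the vector $p'$ of Lemma~\ref{lem:drift}, and each mismatched good contributes a cost of at most $6E|p_i-p_i^*|$ to the bound in that lemma. There are three cases.

\smallskip\noindent
{\bf Case 1:} $p_i$ is young and close. The cost is cancelled by the term found above.

\smallskip\noindent
{\bf Case 2:} $p_i$ is old. By \eqref{eq:mis}, the cost is at most $12E\eta p_i^*$.

\smallskip\noindent
{\bf Case 3:} $p_i$ is young but not close. Then $r_i\notin[\frac12p_i^*,2p_i^*]$ when $p_i$ was set. Since then $r_i-p_i$ has been multiplied by $e^{-\kappa a_i}$, so
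\[
|r_i-p_i^*|\ge\big(e^{-\kappa\Delta}(\tfrac12-2\Delta)-2\Delta\big)p_i^*\ge\tfrac14p_i^* .
\]
The cost is at most $12E\Delta p_i^*\le48E\Delta|r_i-p_i^*|$.

\smallskip
By Lemma~\ref{lem:Q}(a), $\dot Z\le\Delta\sum_i|\dot Q_i|-N\le\Delta(2S+D+R)-N$. Summing all the contributions and applying Lemma~\ref{lem:Y},
\begin{align*}
\dot\Psi&\le-(1-7\kappa)D-\kappa R-N+49E\Delta(D+R)+3\Delta(S+4\dot Y)+12E\eta M\\
&\le-(1-7\kappa)D-\kappa R-N+163E\Delta(D+R)+12E\eta M\\
&\le-\tfrac12D-\tfrac\kappa2R-N+12E\eta M .
\end{align*}

It remains to bound $\Psi$. By Lemma~\ref{lem:Q}(b), a young price has $|Q_i|\le|p_i-p_i^*|+N_i$, and an old one has $|Q_i|\le|p_i-p_i^*|+\eta p_i^*$. Also $2\sum_i|B_i|\le D$, $Z\le N$ and $12\Delta Y\le\sum_i|Q_i|$. Hence $\Psi\le3D+4R+3N+2\eta M$, and the lemma follows.
\end{proof}

\restate{\ref{thm:daily}}{With daily updates, tolerance $\Delta$ and $h\ge1/\Delta$, $\epsilon$-equilibrium takes $O(\log(2+\frac{D_0}{\epsilon m}))$ periods. Forced updates cease after $O(\log(2+\frac{ED_0}m))$ periods, and never occur if $D_0\le\Delta m/240$.}

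\begin{proof}
A day lasts $1/h\le\Delta$ periods. So all prices are young at almost all times, and Lemma~\ref{lem:Psi} applies with $\eta=0$. By Lemma~\ref{lem:Q}(c),
\[
\err\le80\,(D_0/m)\,e^{-\kappa t/8}
\]
whenever the right side is less than $\frac12$. Each posted price equals the target price at some time in the last day, so the first claim follows from \eqref{eq:stock}. If $\err\le\Delta/3$ both now and at the last update of $p_i$, then $\ell_i<\Delta$. This gives the other two claims.
\end{proof}

\subsection{The Number of Updates}

In this section, up to the last sentence of the proof of (a), implicit constants may depend on the market and the initial state, and $t$ is large. The same holds in the proof of (b). We write $\delta=\delta(t,0)$ for the universal rule.

In the markets of Theorem~\ref{thm:main}(c), the bound \eqref{eq:Xi} gives $\err=O(\sqrt\delta)$. We first improve this. The idea is to apply \eqref{eq:level} at a level $\lambda$ that no $y_i$ is near.

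\begin{lemma}\label{lem:gap}
In the markets of Theorem~\ref{thm:main}{\rm(c)}, $\err=O(\delta)$.
\end{lemma}
\begin{proof}
Since $\gamma(v)=\frac12+O(|v-1|)$, we have $2Q_i=q_i-p_i^*+O(\err^2)$. So $|2Q_i/p_i^*-(y_i-1)|\le C\delta$ for some constant $C$. Fix $K>C/m$, and let
\[
f^\pm=\max_A\big\{\pm2Q_A-K\delta\,p_A^*(3M-p_A^*)\big\},
\]
where $A$ ranges over all sets of goods. Then $\widetilde\Phi=\frac12(f^++f^-)+4R$ equals $\Phi+O(\delta)$.

Let $A$ attain $f^+$, and let $\lambda=1+K\delta(3M-2p_A^*)>1$. Removing $i\in A$ cannot increase the objective, so $2Q_i/p_i^*\ge\lambda-1+K\delta p_i^*$, whence $y_i>\lambda$. Adding $j\notin A$ cannot increase it either, so $2Q_j/p_j^*\le\lambda-1-K\delta p_j^*$, whence $y_j<\lambda$. Thus $A=\{i:y_i>\lambda\}$, and \eqref{eq:level} gives
\[
\sum_{i\in A}p_iz_i\le\lambda p_A^*-p_A=-\sum_i(p_i-p_i^*)^++O(\delta).
\]
Symmetrically, a set $A'$ attaining $f^-$ has the form $\{i:y_i<\lambda'\}$ with $\lambda'=1-K\delta(3M-2p^*_{A'})$. It is disjoint from $A$, and $-\sum_{i\in A'}p_iz_i\le-\sum_i(p_i^*-p_i)^++O(\delta)$.

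Almost everywhere, a maximum of finitely many absolutely continuous functions has the derivative of any function attaining it. We have $\dot\delta=O(\delta)$ and $S=O(1)$. So by Lemma~\ref{lem:Q}(a) and (c),
\[
\tfrac d{dt}\widetilde\Phi\le-(1-7\kappa)D-\kappa R+O(\delta)\le-\tfrac\kappa4\widetilde\Phi+O(\delta).
\]
As $\delta$ decays at the slower rate $\kappa/10$, we get $\Phi=O(\delta)$. Apply Lemma~\ref{lem:Q}(c).
\end{proof}

\restate{\ref{thm:count}}{With elasticity $E$, the universal rule eventually forces $O(E)$ updates per seller per period. With normal goods or linear utilities, it reaches $\epsilon$-equilibrium and keeps it for a period with at most $N_0/\epsilon$ forced updates.}

\begin{proof}
(a) Let $\eta(t)=\delta(t,\Delta)$. For large $t$, all lags are at most $\Delta$, and old prices have lag at most $\eta$. Now $\eta$ decays at rate $\kappa(1+\Delta)/10<\kappa/8$. So Lemmas~\ref{lem:Psi} and~\ref{lem:Q}(c) give $\err=O(\eta)$.

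A young price equals a recent target price, and an old one has lag at most $\eta$. Hence $D=O(\eta)$. By Lemma~\ref{lem:lip}, every $|z_i|=O(\eta)$, and by \eqref{eq:tat}, $|\dot q_i|=O(\eta)$. A price of age at most $\Delta/2$ therefore has lag $O(\eta)$. Its tolerance is at least
\[
\delta(t,\Delta/2)=e^{\kappa\Delta t/20}\,\eta(t).
\]
So from some time on, no update is forced at age $\Delta/2$ or less. Each seller then makes at most $2/\Delta+1$ forced updates per period. This is $O(E)$ with an absolute constant, and the total follows from Theorems~\ref{thm:safe} and~\ref{thm:main}(b).

(b) Prices and stocks converge, so $|\dot q_i|=O(1)$ by \eqref{eq:tat}. An update forced at age $a\le1$ therefore has $a=\Omega(\delta e^{-\kappa ta/10})$. So either $a\ge1/t$ or $a=\Omega(\delta)$, and in both cases $a=\Omega(\delta)$. The number of updates forced up to time $T+1$ is thus $O\big(\int_0^{T+1}dt/\delta\big)=O(1/\delta(T,0))$. By Lemma~\ref{lem:gap} and \eqref{eq:stock}, $\epsilon$-equilibrium holds from a time $T$ with $\delta(T,0)=\Omega(\epsilon)$.
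\end{proof}

\subsection{Lower Bounds}

\restate{\ref{thm:lower}}{A daily local rule can miss $\epsilon$-equilibrium on day $n=\lfloor\frac{E-1}6\ln\frac\mu{4\epsilon}\rfloor$ although $D_0\le2\mu$. In a linear market, $\frac1{2\epsilon}-1$ updates per period may be needed.}

\begin{proof}
(a) Let $K=E-1$ and $F(u)=\frac12\cdot\frac{u^K-1}{u^K+1}$. There are $n$ goods. For $1\le j<n$, buyer $j$ spends $\frac12-F(p_j)$ on good $j$ and $\frac12+F(p_j)$ on good $j+1$. By Roy's identity, this is the demand of a buyer with the convex decreasing indirect utility $p_j^{-K}/K-\ln p_{j+1}$, an addilog function~\cite{Hou}. One more buyer spends $\frac12$ on good $n$, and another spends $\frac12+F_0$ on good $1$, where $F_0\in\{0,\mu\}$.

Both markets satisfy WGS and have positive demands. They have elasticity $E$, since $u^K(\frac12-F(u))$ is increasing. In both, start with all prices $1$ and all warehouses half full.

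Write $p_j^*=1+e_j$ and $F_j=F(p_j^*)$. The equilibrium conditions are
\[
e_j+F_j=F_{j-1}\quad(j<n),\qquad e_n=F_{n-1}.
\]
They have a unique solution, with $e_j\ge0$ and $\sum_je_j=F_0$. So $m\ge1$ and $D_0\le2\mu$. If $F_0=0$, then $p_n^*=1$. If $F_0=\mu$, then $Ke_j\le1$, and so $F_j\ge\frac12\cdot\frac{Ke_j}{2+Ke_j}\ge Ke_j/6$. Hence $F_j\ge F_{j-1}/(1+6/K)$ for $j<n$, and $e_n\ge\mu e^{-6n/K}\ge4\epsilon$. No price for good $n$ is within relative error $\epsilon$ of both $1$ and $1+e_n$.

However, $p_j$ is the same in the two markets on days $1,\dots,j$. This is clear for $j=1$. For $j>1$, the demand for good $j$ is the same function of $(p_{j-1},p_j)$ in both markets. So by induction seller $j$ has the same history in both through day $j-1$. Taking $j=n$, one of the markets is not in $\epsilon$-equilibrium on day $n$.

(b) Take two goods and one buyer with utility $x_1+x_2$, who buys only good $1$ when the prices tie. At any prices some good has no demand, and its $\theta_i$ rises at rate $1$. So in $\epsilon$-equilibrium the prices cannot stay fixed for longer than $2\epsilon$.
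\end{proof}

\subsection{Extensions}

\restate{\ref{thm:ext}}{In CES markets, $\epsilon$-equilibrium takes $O(\frac1\xi\log\frac{M+D_0}{\epsilon m})$ periods. With $\kappa=1/(200+t)$, the rule converges whenever demand is continuous and $(p^*-p)\cdot z>0$ for $p\ne p^*$.}

\begin{proof}
(a) Consider one buyer, with budget $v$, elasticity of substitution $\sigma=1/(1-\rho)$, and bundles $x$ at $p$ and $x^*$ at equilibrium. Let $\avg$ denote the average over goods, weighted by her equilibrium spending. Then
\[
(p^*-p)\cdot(x-x^*)=v\,(G+\avg y-2),\qquad\text{where }G=p^*\cdot x/v .
\]
For $\sigma<\infty$, the CES demand formula gives $G=\avg(y^{-\sigma})/\avg(y^{1-\sigma})$. If $\sigma\le1$, Jensen's inequality gives
\[
G-1\ge\ln G\ge-\sigma\avg\ln y-(1-\sigma)(\avg y-1).
\]
If $1<\sigma<\infty$, then $G\ge\avg(1/y)$, because $1/y$ and $y^{1-\sigma}$ are both decreasing in $y$. The same bound holds for a linear buyer, since every good she buys at $p$ has $y_i$ at most that of every good she buys at equilibrium. In these two cases $G-1\ge-\avg\ln y$.

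So always $G+\avg y-2\ge\xi\avg k(y)$. Summing over the buyers, $(p^*-p)\cdot z\ge\frac\xi2H(p)\ge72\kappa H(p)$. Lemma~\ref{lem:Xi} now yields \eqref{eq:Xi} as before.

(b) The proofs of Theorem~\ref{thm:safe} and Lemma~\ref{lem:Xi} do not require $\kappa$ to be constant. Fix $\eta>0$. We claim that the ratio $(p^*-p)\cdot z/H(p)$ is bounded below by a positive constant on $\{p:H(p)\ge\eta\}$. Let $P=\sum_ip_i$. The numerator is at least $p^*\cdot x+P-2M$, and $H(p)\le P+M$. So the ratio is at least $\frac12$ when $P\ge5M$. When $P\le5M$, it tends to infinity as any price tends to zero, by desirability. On the remaining compact set it is continuous and positive.

Hence, for large $t$, Lemma~\ref{lem:Xi} gives $\dot\Xi\le-\frac\kappa5\Xi+72\kappa\eta+5\delta M$. Since $\int\kappa\,dt=\infty$ and $\delta/\kappa\to0$, we get $\limsup\Xi\le360\eta$. As $\eta$ was arbitrary, $\Xi\to0$, and so $\err\to0$.

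Finally, let a buyer have budget $v$ and a utility $U$ that is homogeneous of degree one. Put $\alpha=U(x)/U(x^*)$. Optimality at the two price vectors gives $p^*\cdot x\ge\alpha v$ and $p\cdot x^*\ge v/\alpha$. Thus $(p^*-p)\cdot(x-x^*)\ge v(\alpha+1/\alpha-2)\ge0$, with equality throughout only if $x^*$ is also optimal at $p$. Summing over the buyers, $(p^*-p)\cdot z>0$ unless $p$ is an equilibrium.
\end{proof}

\end{document}
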